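\documentclass[preprint,amsmath,amssymb]{revtex4}
\def\cald{{\cal D}}
\def\calh{{\cal H}}
\def\calp{{\cal P}}
\def\sgn{\mathop{\rm sgn}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{Delayed feedback suppresses diffusion exponentially: The optimal rate for random walkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pyragas feedback with delay $\tau$ reduces the diffusion coefficient of a random walk as $\tau^{-2}$. We ask how far any translation-invariant feedback can go with the same memory and the same mean square force. If the mean square force is $p$ times the noise variance, we prove that the smallest diffusion coefficient is $(1+p)^{-\tau}$ times the free value, up to a power of $\tau$. The decay rate is twice the Shannon capacity of a Gaussian channel, and an explicit nonlinear rule attains it. We also find the exact optimum over linear rules for every $\tau$, which is only a stretched exponential. Finally, we obtain the optimal rate for a cluster of Brownian particles in continuous time.
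\end{abstract}

\maketitle

{\em Introduction.---} Diffusion limits how well one can hold a colloid in place or keep the phase of an oscillator. When an absolute reference is available, a restoring force removes the diffusion altogether. Without a reference, a controller can only compare the present state with a finite record of earlier states. The standard rule of this kind is the delayed feedback control (DFC) of Pyragas \cite{Pyragas}.

Ando, Takehara and Kobayashi \cite{Ando} applied DFC with gain $K$ and delay $\tau$ to a random walk with noise amplitude $D$, and found the diffusion coefficient
\be
\cald=\frac{D^2}{(1+K\tau)^2}. \label{ATK}
\ee
A related effect was known for the phase diffusion of oscillators \cite{GRP}. It has also been studied for recursive feedback \cite{recursive}, whose memory is unbounded. Later work treated chaotic noise \cite{chaotic} and particular nonlinear forces that depend on one delayed displacement \cite{Kopp}. Each of these studies analyzes a prescribed form of feedback. To our knowledge, it has remained open whether a finite memory can beat a power law at fixed cost, and what the ultimate limit is.

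Information theory offers tools for such questions. Channel capacity has been used to bound the suppression of molecular noise \cite{Lestas}, and the Schalkwijk--Kailath (SK) scheme \cite{SK} uses feedback to send a real number through Gaussian noise with exponentially small error. There, however, the sender and the receiver keep their data indefinitely. In the present problem the only storage is the noisy trajectory itself, and each piece of it is erased after $\tau$ steps.

In this Letter, we determine the optimal suppression up to a power of $\tau$. First, we prove a lower bound for all feedback rules, solve the linear problem exactly, and construct a nonlinear rule that meets the bound. At the cost of DFC, this rule replaces the power law (\ref{ATK}) by $D^2(1-K)^{\tau}\tau^{O(1)}$. Second, we carry the result over to interacting Brownian particles.

{\em Optimal delayed feedback control of random walk.---} We study the walk
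\be
x_{n+1}=x_n+D\xi_n+u_n,\qquad u_n=F(Z_n), \label{model}
\ee
where $\xi_n$ is standard normal and independent of the past. Here $z_n=x_{n+1}-x_n$ is an increment, and $Z_n=(z_{n-\tau},\dots,z_{n-1})$ is the {\em window}. The rule $F$ is any Borel function, so Eq.~(\ref{model}) covers every translation-invariant function of $x_{n-\tau},\dots,x_n$. DFC is the case $u_n=-K(x_n-x_{n-\tau})$.

The window is a Markov chain, and averages refer to a stationary state of it. We define the {\em effort} as $\langle u_n^2\rangle/D^2$ and put
\[
\cald=\liminf_{T\to\infty}\langle(x_T-x_0)^2\rangle/T .
\]
For the rules constructed below, the limit exists. Let $\cald_*(\tau,p)$ be the infimum of $\cald$ over all rules and stationary states with effort at most $p$, where $p>0$. Our main result is
\be
\boxed{\ \frac{(1+p)^{-\tau}}{\tau+1}\le\frac{\cald_*(\tau,p)}{D^2}\le\tau^{C}(1+p)^{-\tau}.\ } \label{main}
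\ee
The lower bound holds for every $\tau\ge1$. The upper bound holds for $\tau\ge\tau_0$, where $C$ and $\tau_0$ depend only on $p$ and are bounded on compact subsets of $p>0$. If $F$ is required to be linear, the minimum is exactly
\be
\frac{\cald_{\rm lin}(\tau,p)}{D^2}=\Bigl(1+\sqrt{1-(1+p)^{-1/\tau}}\,\Bigr)^{-2\tau}. \label{lin}
\ee
As $\tau\to\infty$, this is asymptotic to $(1+p)\exp[-2\sqrt{\tau\ln(1+p)}\,]$. Exponential suppression therefore requires nonlinearity. We now derive these statements in units where $D=1$.

We begin with the lower bound. The idea is to hide one increment and reveal its neighbors, as in the erasure entropy of Verd\'u and Weissman \cite{VW}. Let $\calh$ denote differential entropy. Given the past, each increment is normal with unit variance. Since $Z_{\tau+1}=(z_1,\dots,z_\tau)$, the chain rule gives
\[
\frac{\tau+1}{2}\ln(2\pi e)=\calh(z_0,\dots,z_\tau|Z_0)
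=\calh(Z_{\tau+1}|Z_0)+\calh(z_0|Z_0,Z_{\tau+1}).
\]
A variable of variance $v$ has entropy at most $\frac12\ln(2\pi ev)$ \cite{CT}. As $\langle z_n^2\rangle=1+\langle u_n^2\rangle\le1+p$, the first term on the right is at most $\frac{\tau}{2}\ln[2\pi e(1+p)]$. By Jensen's inequality the second is at most $\frac12\ln(2\pi eV)$, where $V=\langle{\rm Var}(z_0|Z_0,Z_{\tau+1})\rangle$. Hence
\[
V\ge(1+p)^{-\tau}.
\]
Now take $T=J(\tau+1)$ and condition on the windows $Z_0,Z_{\tau+1},\dots,Z_T$. This fixes all but $J$ of the increments in $x_T-x_0$. By the Markov property these $J$ increments are conditionally independent, and the law of each depends only on the two adjacent windows. Thus $\langle(x_T-x_0)^2\rangle\ge JV$. Other values of $T$ add at most $\tau$ increments, which does not affect $\cald$. This proves the lower bound in (\ref{main}).

Next, consider a linear rule $u_n=-\sum_{j=1}^{\tau}\phi_jz_{n-j}$, and put $\Phi(w)=1+\sum_j\phi_jw^j$. The increments form an autoregressive process, for which we use the classical Levinson--Durbin parametrization \cite{AR}. A stationary state of finite variance exists if and only if $\Phi$ has no zero in $|w|\le1$. This holds if and only if $\Phi=\Phi_\tau$, where
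\be
\Phi_0=1,\qquad \Phi_j(w)=\Phi_{j-1}(w)+\alpha_jw^j\Phi_{j-1}(1/w) \label{LD}
\ee
for some $\alpha_1,\dots,\alpha_\tau\in(-1,1)$. In that case $\langle z_n^2\rangle=\prod_j(1-\alpha_j^2)^{-1}$. The diffusion coefficient is the power spectrum of $z_n$ at zero frequency, namely $\Phi(1)^{-2}$. Therefore
\be
1+\langle u_n^2\rangle=\prod_{j=1}^{\tau}(1-\alpha_j^2)^{-1},\qquad
\cald=\prod_{j=1}^{\tau}(1+\alpha_j)^{-2}. \label{prod}
\ee
To minimize $\cald$ we may take $\alpha_j\ge0$. With $t_j=-\ln(1-\alpha_j^2)$, we must maximize $\sum_j\ln(1+\sqrt{1-e^{-t_j}})$ subject to $\sum_jt_j\le\ln(1+p)$. The summand is a composition of increasing, strictly concave functions. The unique optimum is thus $t_j=\tau^{-1}\ln(1+p)$ for all $j$, which proves (\ref{lin}). The optimal gains follow from (\ref{LD}) with these equal $\alpha_j$.

DFC has $\phi_j=K$ for all $j$, which corresponds to $\alpha_j=K/[1+K(\tau-j)]$. For $0<K<1$, the products (\ref{prod}) telescope to Eq.~(\ref{ATK}) and to the effort
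\[
p=\frac{K^2\tau}{(1-K)(1+K\tau)}=\frac{K}{1-K}+O(\tau^{-1}).
\]
At exactly this effort, Eq.~(\ref{main}) gives $\cald_*=(1-K)^\tau\tau^{O(1)}$. For the gain $K=1/2$ used in Ref.~\cite{Ando}, DFC, the best linear rule and the best general rule give, respectively,
\[
\cald\sim4\tau^{-2},\qquad \cald_{\rm lin}\sim2e^{-2\sqrt{\tau\ln2}},\qquad \cald_*=2^{-\tau}\tau^{O(1)}.
\]

It remains to attain the upper bound in (\ref{main}). We outline the mechanism here and give the complete rule and proof in the Supplemental Material below. Time is divided into cycles slightly shorter than $\tau$. During a cycle the walker feels a harmonic trap whose stiffness grows by a factor $a\simeq\sqrt{1+p}$ per step. The center of the trap follows the walker on a lattice that is refined at the same rate. As in the SK scheme, the distance to the center shrinks as $a^{-k}$ after $k$ steps, while the mean square force stays near $a^2-1$. At the end of the cycle the controller takes the center as its record $y$ of the position. The error is about $a^{-\tau}$, and only these errors accumulate.

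The difficulty is that the increments that determine $y$ leave the window during the next cycle. The oldest of them, however, moved the center by multiples of a coarse lattice spacing. The surviving increments therefore still determine $y$ modulo that spacing. Meanwhile the new trap has imprinted the coarse digits of $y$ on the newest increments. Together, the two parts of the window determine $y$ exactly.

{\em Application to Brownian particles.---} Consider a cluster of $\nu$ overdamped particles on a line,
\[
dx_i=\Bigl(-\frac{\partial U}{\partial x_i}+u_t\Bigr)dt+\sqrt{\nu}\,D\,dw_i ,
\]
where the $w_i$ are independent Wiener processes and $U$ is a sum of pair potentials, for example of Lennard-Jones type. The internal forces cancel, so the center $X$ obeys $dX=u_t\,dt+D\,dw$.

We let $u_t$ be any function of the displacements $X_t-X_{t-s}$, $0\le s\le l$. It may also depend on $t$, which permits sampled control. We assume that the equation is well posed, so that the window of displacements is a Markov process. Let $\cald_*(l,P)$ be the infimum of $\cald$ under the constraint $\limsup_{T\to\infty}T^{-1}\int_0^T\langle u_t^2\rangle dt\le PD^2$, where $P>0$. Then
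\be
\frac{\cald_*(l,P)}{D^2}\ge\frac{e^{-Pl-2}}{1+Pl},\qquad
\lim_{l\to\infty}\frac1l\ln\frac{\cald_*(l,P)}{D^2}=-P. \label{cont}
\ee

To prove the inequality, set $D=1$. Divide time into periods, each made of a gap of length $\Delta$ followed by a window of length $l$. Let $Y_j$ be the displacement across gap $j$, and let $W_j$ be the path of increments in the following window, with $W_0$ the initial history. Let $E_j$ be the integral of $\langle u_t^2\rangle$ over period $j$.

The law of a Brownian motion with adapted drift $u$ has relative entropy at most $\frac12\int\langle u_t^2\rangle dt$ with respect to Wiener measure \cite{Lehec}. We apply this to period $j$, given $W_{j-1}$. Under Wiener measure $Y_j$ has law $N(0,\Delta)$ and is independent of $W_j$. By the chain rule, the law of $Y_j$ given $(W_{j-1},W_j)$ thus has mean relative entropy at most $E_j/2$ with respect to $N(0,\Delta)$. By the entropy bound used earlier, this relative entropy is at least $\frac12[\ln(\Delta/v)-1]$ for a law of variance $v$. Jensen's inequality gives
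\[
\langle{\rm Var}(Y_j|W_{j-1},W_j)\rangle\ge\Delta e^{-1-E_j}.
\]
As before, the $Y_j$ are independent given all increments outside the gaps. Summing over $j$ and using convexity, we find
\[
\cald\ge\frac{\Delta}{l+\Delta}\,e^{-1-P(l+\Delta)} .
\]
The choice $\Delta=1/P$ gives the inequality in (\ref{cont}).

Conversely, sample $X$ at intervals $\Delta$ and hold the force constant between samples. The samples obey (\ref{model}) with noise variance $\Delta$, effort $p=P\Delta$ and memory $\tau=\lfloor l/\Delta\rfloor-1$. By (\ref{main}),
\[
\limsup_{l\to\infty}l^{-1}\ln\cald_*\le-\Delta^{-1}\ln(1+P\Delta).
\]
Letting $\Delta\to0$ completes the proof of (\ref{cont}).

{\em Summary.---} At fixed effort, delayed feedback can reduce the diffusion coefficient of a random walk exponentially in the delay, and no faster. The optimal rate is $\ln(1+p)$ per step, or $P$ per unit time. In both cases it is twice the capacity of the Gaussian channel from force to displacement. Linear rules reach exactly the stretched exponential (\ref{lin}), while DFC gives a power law.

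We have not determined the power of $\tau$ in (\ref{main}). The nonlinear rule is designed for large $\tau$ and relies on exact position readings and rare strong pulses. Its continuous-time version also uses a sampling clock. The optimal linear rule is available at every $\tau$ and needs only a delay line with several taps, so it is the natural candidate for experiments. The optimal rates with measurement noise or with inertia remain open.

\section*{Supplemental Material: proof of the upper bound}

We set $D=1$ and fix $q\in[p/2,p]$, to be chosen in Eq.~(\ref{effort}). Throughout, $\tau$ is large. The threshold for $\tau$, the positive constants $c,C$ and those in $O(\cdot)$ depend only on $p$, locally uniformly, and not on $q$.

The core of the rule is the SK recursion \cite{SK}. Quantized and modular variants of that recursion appear in Ref.~\cite{modSK}, and rare strong corrections are a classical device of feedback coding \cite{Kramer}. The alternating signs of the pulses are borrowed from bipolar line codes. The task here is to recover the whole state of the controller, including its clock, from a sliding window.

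{\em The rule.---} Put
\begin{gather*}
a=\sqrt{1+q},\qquad \beta=1-a^{-2},\qquad A=\tau^3,\qquad b=\sqrt{80(1+p)\ln\tau},\\
m=\lceil5\ln\tau/\ln a\rceil,\qquad N=\tau-m,\qquad L=N-2,\qquad s_k=\frac{aL}{a+1}\,a^{-k}.
\end{gather*}
Let $h_k$ be the integer power of $2$ with $s_k/(2\tau^2)<h_k\le s_k/\tau^2$. Then $h_i$ is a multiple of $h_k$ whenever $i\le k$. Write $[x]_h$ for the multiple of $h$ nearest to $x$, with ties broken toward zero. Put $\{x\}_h=x-[x]_h$ and $\bar z=\{z\}_A$, and define
\[
Q_k(z)=[z-\beta s_k\bar z]_{h_k}\quad(0\le k<L),\qquad Q_L(z)=Q_{L+1}(z)=z.
\]
These are the moves of the trap center. The value $F(Z_n)$ is computed in four stages.

(i) {\em Clock.} An increment $z$ is {\em marked} if $b\le|\bar z|\le3b$, and {\em pulsed} if $z\ne\bar z$. Step $j$ is a {\em tick} if exactly one of the statements ``$z_{j-1}$ is marked'' and ``$z_j$ is pulsed'' holds. The {\em phase} is $k=n-1-j$, where $j$ is the last tick among $n-N,\dots,n-1$. If there is none, $k=N-1$. We relabel time so that the present step is $k$. The window is then $(z_{k-\tau},\dots,z_{k-1})$.

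(ii) {\em Decoding.} For $k\le L$, form
\[
R=\sum_{i=0}^{k-1}\bigl(z_i-Q_i(z_i)\bigr),\qquad S=\sum_{i=\max(0,k-m)}^{N-1}Q_i(z_{i-N}).
\]
All increments used lie in the window, because $k-m-N=k-\tau$. Put $\hat d=R+S$ if $k\le m$, and $\hat d=\{R+S\}_{h_{k-m}}$ if $k>m$. Put $\hat y=\hat d-R$. For $k=L+1$, put $\hat d=0$.

(iii) {\em Force.} For $k<L$, let $g=-\hat d/s_k+\hat y/(aL)$, clipped to $[-A/4,A/4]$. For $k=L$, let $g=2b\sgn\hat y$. For $k=L+1$, let $g=0$. There is one exception, called a {\em stall}: if $k=0$ and $|\hat y|>2A$, then $g=0$. A tick is {\em requested} at phase $L+1$ and at a stall, and at no other time.

(iv) {\em Pulse.} If exactly one of the statements ``a tick is requested'' and ``the last increment is marked'' holds, let $\theta=\pm A$. Its sign is opposite to that of the latest pulsed increment in the window. If there is none, it is the sign of the last increment. In all other cases let $\theta=0$. Finally, $F=g+\theta$.

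With $\sgn0=0$, the function $F$ is odd and $|F|\le5A/4$. Since $F$ is bounded, the $\tau$-step transition density of $Z_n$ has a uniform positive lower bound on the unit cube. By Doeblin's theorem there is a unique stationary law, and it has a density. We ignore the null event that an increment, or a sum of the form $y$ in (\ref{label}) below, is exactly zero.

{\em Dynamics under bounded noise.---} For a block of $N$ steps, relabeled $0,\dots,N-1$, define
\be
y=\sum_{i=0}^{N-1}Q_i(z_{i-N}),\qquad d_k=y+\sum_{i=0}^{k-1}\bigl(z_i-Q_i(z_i)\bigr). \label{label}
\ee
We call $y$ the {\em label} of the block. Since $d_N=d_L$, the label of the next block is
\be
y'=y+\sum_{i=0}^{N-1}z_i-d_L. \label{next}
\ee
From the noise in the block alone, define the centered Gaussian variables
\[
G_0=0,\qquad G_{k+1}=G_k/a+a\beta\xi_k,\qquad H=\xi_L+\sum_{k<L}(\xi_k-G_k).
\]
We have $\langle G_k^2\rangle=q(1-a^{-2k})\le q$ and
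\[
\sum_{k<L}G_k=(a+1)\sum_{i<L}\bigl(1-a^{-(L-1-i)}\bigr)\xi_i .
\]
This sum has variance $O(\tau)$, and $\langle H^2\rangle=a^2L+O(1)$.

Call step $n$ {\em quiet} if $|\xi_n|\le\tau$. Start the chain at time $0$. Let $t_0$ be the first time $n\ge0$ with phase $0$ and no stall, or $2N$ if that is smaller. {\em Cycle} $j\ge0$ is the block of $N$ steps starting at $t_0+jN$.

\medskip
{\em Lemma 1.} As long as all steps since time $0$ are quiet, the phase in each cycle runs through $0,\dots,N-1$ without stalls, and $|y|\le2A$. For $k\le L$ we have $\hat y=y$, $\hat d=d_k$ and $|d_k|\le C\tau^2s_k$. Moreover,
\begin{align}
g_k&=-y/L-G_k+O(\tau^{-2})\qquad(k<L), \label{force}\\
y'&=H+2b\sgn y+\xi_{L+1}+\Theta+O(\tau^{-1}), \label{renew}
\end{align}
where $\Theta\in\{0,\pm A\}$ is the sum of the pulses in the cycle.

{\em Proof.} In a quiet step $|g+\xi|<A/2$. Hence $\bar z=g+\xi$, and $z$ is pulsed exactly when $\theta\ne0$, in which case it has the sign of $\theta$. By (i) and (iv), ticks then occur exactly when requested. Successive pulses fewer than $N$ steps apart have opposite signs, so the pulses in any $N$ consecutive steps sum to $0$ or $\pm A$.

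Phase $0$ is therefore reached by time $N$, and a stall leads to phase $0$ again. After $N$ consecutive stalls,
\[
|\hat y|\le A+N\tau+\sum_{i<L}(\beta s_i\tau+h_i)\le A+C\tau^2\le2A .
\]
So phase $0$ without a stall occurs by time $2N$, and cycle $0$ has $|y|\le2A$.

Consider a cycle that starts at phase $0$ with $|y|\le2A$. We show by induction on $k\le L$ that
\be
\frac{d_k}{s_k}=\frac{y}{s_0}+G_k+\rho_k,\qquad |\rho_k|\le\frac{a^2}{a-1}\,\tau^{-2}. \label{ind}
\ee
This holds at $k=0$ with $\rho_0=0$. If it holds at $k$, then $|d_k|\le C\tau^2s_k$, because $|G_k|\le C\tau$.

For $k\le m$ we have $S=y$, so $\hat d=d_k$. For $k>m$, the difference
\[
d_k-(R+S)=\sum_{i<k-m}Q_i(z_{i-N})
\]
is a multiple of $h_{k-m}$. Also $h_{k-m}/2>a^ms_k/(4\tau^2)\ge\tau^3s_k/4>|d_k|$. Thus $\hat d=d_k$ again, and in both cases $\hat y=y$.

For $k<L$ the force is $O(\tau^2)$, so it is not clipped. Since $1/s_0-1/(aL)=1/L$, it equals $g_k=-y/L-G_k-\rho_k$, which is (\ref{force}). Next,
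\[
d_{k+1}=d_k+\beta s_k(g_k+\xi_k)+r_k,\qquad |r_k|\le h_k/2 .
\]
Divide by $s_{k+1}=s_k/a$, and use $a(1/s_0-\beta/L)=1/s_0$ and $a(1-\beta)=1/a$. This gives (\ref{ind}) at $k+1$, with $\rho_{k+1}=\rho_k/a+ar_k/s_k$.

Finally, insert $z_k=g_k+\theta_k+\xi_k$ into (\ref{next}). The terms in $y$ cancel and $d_L$ is exponentially small, which yields (\ref{renew}). In particular $|y'|\le A+C\tau^2\le2A$, so the argument applies to the next cycle. \hfill$\square$

\medskip
The time $t_0$ is a bounded stopping time, so the noises from step $t_0$ on are independent standard normals, independent of the past. Call a cycle {\em typical} if
\[
\max_{k<L}|\xi_k-G_k|\le b/2,\qquad |\xi_L|\le b/2,\qquad |H|\le L,\qquad |\xi_{L+1}|\le b/2 .
\]
By Gaussian tail bounds, a given cycle is atypical with probability at most $2N\tau^{-10}+2e^{-c\tau}=O(\tau^{-9})$. The probability that one of the first $\tau^{10}$ steps is not quiet is at most $e^{-\tau^2/3}$.

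\medskip
{\em Lemma 2.} As long as all steps since time $0$ are quiet, a typical cycle that follows a typical cycle contains no pulse. No condition on its own last noise $\xi_{L+1}$ is needed.

{\em Proof.} The last increment of the preceding cycle has $|\bar z|\le b/2$, so it is unmarked. By (\ref{renew}), the present label is within $2L$ of $0$ or $\pm A$. By (\ref{force}), each $\bar z_k$ with $k<L$ is then within $b/2+3$ of $0$ or $\pm A/L$, so $z_k$ is unmarked. On the other hand $3b/2\le|\bar z_L|\le5b/2$, so $z_L$ is marked. The last increment is thus marked exactly when a tick is requested, and (iv) gives $\theta=0$ at every phase. \hfill$\square$

\medskip
{\em The effort.---} Let $J=\tau^8$ and $2\le j<J$. Suppose that the first $\tau^{10}$ steps are quiet and that cycles $j-2$, $j-1$ and $j$ are typical. By Lemma 2, cycles $j-1$ and $j$ have no pulses. By (\ref{renew}), the label of cycle $j$ satisfies $|y|\le|H^-|+3b$, where $H^-$ is the variable $H$ of cycle $j-1$. By (\ref{force}), the sum of $u_n^2$ over cycle $j$ is at most
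\[
\sum_{k<L}\bigl(|G_k|+C\tau^{-2}\bigr)^2+\frac2L\bigl(|H^-|+3b\bigr)^2+\frac1L\Bigl(\Bigl|\sum_{k<L}G_k\Bigr|+1\Bigr)^2+4b^2 .
\]
This nonnegative variable has mean at most $qL+C\ln\tau$. The excluded event has probability $O(\tau^{-9})$, and on it the sum is at most $N(5A/4)^2=O(\tau^7)$.

The first $JN$ steps are covered by cycles $2,\dots,J-1$ and at most $4N$ earlier steps. In the stationary state, therefore, $JN\langle u_n^2\rangle\le C\tau^7+J(qL+C\ln\tau)$. It follows that
\be
\langle u_n^2\rangle\le q+C_1\frac{\ln\tau}{\tau}, \label{effort}
\ee
with $C_1$ independent of $q$. We choose $q=p-C_1\tau^{-1}\ln\tau$. The effort is then at most $p$, and
\be
a^{-2L}=a^{2m+4}(1+q)^{-\tau}\le\tau^C(1+p)^{-\tau}. \label{rate}
\ee

{\em The error per step.---} The controller's estimate of the position is the odd function $\Psi(Z_n)=\hat d+\sum_{i=0}^{k-1}Q_i(z_i)$. Define $\delta_n=z_n-\Psi(Z_{n+1})+\Psi(Z_n)$, so that
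\be
x_T-x_0=\Psi(Z_T)-\Psi(Z_0)+\sum_{n<T}\delta_n. \label{tele}
\ee
In the situation of Lemma 1, Eqs.~(\ref{label}) and (\ref{next}) show that $\delta_n=d_L$ at phase $L$ and $\delta_n=0$ at all other phases. Hence $|\delta_{2N}|\le C\tau^3a^{-L}$ if steps $0,\dots,2N$ are quiet.

In all cases $|\Psi|\le\tau^C(1+\max|z_i|)$, with the maximum taken over the window. As $F$ is bounded by $5A/4$, the fourth moments of $\Psi$ and $\delta_n$ are at most $\tau^C$. Stationarity, the Cauchy--Schwarz inequality and (\ref{rate}) give
\be
\langle\delta_n^2\rangle\le C\tau^6a^{-2L}+\tau^Ce^{-\tau^2/6}\le\tau^{C'}(1+p)^{-\tau}. \label{err}
\ee

{\em Decay of correlations.---} The clock keeps its phase for a very long time, so the chain as a whole mixes slowly. Only odd observables matter here, and these decorrelate quickly.

\medskip
{\em Lemma 3.} Let $M=5\tau$. For almost every $Z_0$, the conditional law of $Z_M$ dominates a measure that is invariant under $Z\mapsto-Z$ and has mass at least $\eta=c\tau^{-1/2}$.

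{\em Proof.} Consider the history before the last step of cycle $1$. Let $E$ be the event that all steps so far are quiet, cycle $0$ is typical, and cycle $1$ satisfies the first three conditions of typicality together with $|H+2b\sgn y|\le1$. In cycle $1$, the variable $H$ is independent of $y$ and is Gaussian with variance of order $\tau$. Hence $E$ has probability at least $c\tau^{-1/2}-O(\tau^{-9})$.

Fix a history in $E$. It determines $t_0$. By Lemma 2, cycle $1$ has no pulse. By (\ref{renew}), the label of cycle $2$ is $y'=\mu+\xi_{L+1}$, where $\mu$ is fixed by the history and $|\mu|\le2$. The conditional density of $y'$ on $[-1,1]$ is therefore at least $c_0=e^{-9/2}/\sqrt{2\pi}$. For these values of $y'$ we have $|\xi_{L+1}|\le3$, so cycle $1$ is quiet and typical.

Let $E'$ be the event that cycles $2,\dots,7$ are quiet and typical. It depends only on their own noises, is invariant under a change of sign of these noises, and has probability at least $1/2$. When $|y'|\le1$ and $E'$ holds, Lemmas 1 and 2 show that these cycles have no pulses and that $\hat d=d_k$ and $\hat y=y$ in each of them. Their increments are thus generated from $y'$ and their own noises by (iii), (\ref{label}) and (\ref{next}). This map is odd and involves nothing else from the past.

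Since $t_0+2N\le4\tau$ and $8N\ge5\tau$, the window $Z_M$ lies within these cycles. Take the measure $c_0\,dy'$ on $[-1,1]$ times the noise law restricted to $E'$. Its image under the map to $Z_M$ is symmetric, has mass at least $c_0$, and is dominated by the conditional law of $Z_M$. Averaging over histories in $E$ proves the lemma. \hfill$\square$

\medskip
Let $\calp$ be the transition operator of $Z_n$, and let $\|\cdot\|$ be the stationary $L^2$ norm. The operator $\calp$ is a contraction, and it preserves oddness because $F$ is odd. An odd function $f$ integrates to zero against the symmetric measure of Lemma 3. The Cauchy--Schwarz inequality, applied to the rest of the law, gives $(\calp^Mf)^2\le(1-\eta)\calp^M(f^2)$. Thus $\|\calp^Mf\|\le\sqrt{1-\eta}\,\|f\|$.

Take $f(Z)=\langle\delta_0\,|\,Z_0=Z\rangle$, which is odd and satisfies $\|f\|^2\le\langle\delta_0^2\rangle$. For $n\ge1$,
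\[
|\langle\delta_0\delta_n\rangle|=|\langle\delta_0\,(\calp^{n-1}f)(Z_1)\rangle|\le(1-\eta)^{\lfloor(n-1)/M\rfloor/2}\langle\delta_0^2\rangle .
\]
The correlations are summable, and the terms $\Psi$ in (\ref{tele}) are bounded in mean square. The limit defining $\cald$ therefore exists, and
\[
\cald=\langle\delta_0^2\rangle+2\sum_{n\ge1}\langle\delta_0\delta_n\rangle\le\Bigl(1+\frac{4M}{\eta}\Bigr)\langle\delta_0^2\rangle\le C\tau^{3/2}\langle\delta_0^2\rangle .
\]
Together with (\ref{effort}) and (\ref{err}), this proves the upper bound in (\ref{main}).

\end{document}
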